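\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Mlf}{\mathcal{M}^{\mathit{lf}}}
\newcommand{\cEnd}{\mathcal{E}\mathit{nd}\,}
\newcommand{\linf}{l_{\infty}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
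\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Planar degenerations and connectedness\\ of moduli spaces of instantons on $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the moduli space of framed instantons on $\PP^3$ with no
multi-jumping line through a fixed point of the framing line retracts onto a
smooth irreducible variety. It follows that, in every rank $r\ge 2$ and every
charge, the instantons whose multi-jumping lines do not cover $\PP^3$ form a
connected open set. For $r\ge 4$ we prove a version of this result within the
locally free locus, and we deduce that for charge at least $2r$ the main
component meets the other components along a divisor. We also prove that the
moduli space of stable framed perverse instantons is always connected.
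\end{abstract}

\section*{Introduction}

An instanton of rank $r$ and charge $c$ is a torsion free sheaf on $\PP^3$ which
is trivial on some line and is the cohomology of a monad
$\cO(-1)^c\to\cO^{2c+r}\to\cO(1)^c$. The classical problem is whether the moduli
space of locally free instantons of rank $2$ is smooth and irreducible. For
$c\le 5$ we refer to \cite{CTT} and \cite{KO}. For arbitrary charge, proofs of
irreducibility and of smoothness were published in \cite{T1,T2} and \cite{JV},
respectively. We do not use these three papers.

For physical instantons both properties follow from Donaldson's theorem
\cite{Do}, which replaces a framed instanton by a framed bundle on a plane.
Frenkel and Jardim \cite{FJ} conjectured that both properties also hold for the
moduli space $\M^f(r,c)$ of all torsion free instantons framed along a line.
Hauzer and Langer \cite{HL} disproved this conjecture. They also embedded
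$\M^f(r,c)$ into a moduli space $\M(r,c)$ of stable framed perverse instantons.

Once irreducibility fails, the natural question is whether these spaces are
connected. Jardim, Maican and Tikhomirov \cite{JMaT} proved that the moduli space
of rank $2$ instanton sheaves is connected for $c\le 4$, by listing its
irreducible components. For larger charge, the components obtained from
elementary transformations along complete intersection curves are known to meet
the closure of the locally free locus (see \cite{JMT} and \cite{JMaT}).

In this paper we give an argument which needs no list of components and works in
all ranks and charges. Instead of restricting an instanton to a plane, we project
it to a plane from a point $p$. A line $L$ is called multi-jumping for $E$ if
$H^1(E|_L)\ne 0$. We show that the open subset of $\M^f(r,c)$ formed by the
instantons with no multi-jumping line through $p$ retracts onto a smooth
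irreducible variety of dimension $c^2+2rc$ (see Theorem \ref{retraction}). So on
this open subset the Frenkel--Jardim conjecture is true up to homotopy.

Call an instanton mild if its multi-jumping lines do not cover $\PP^3$. Our main
result is that for all $r\ge 2$ and all $c$ the mild instantons form a connected
open subset of $\M^f(r,c)$ (see Theorem \ref{main}). The resulting connected
component contains every irreducible component on which there is a bundle $E$ with
$\Ext^2(E,E(-1))=0$. In characteristic zero it also contains the elementary
transformations of the trivial bundle along arbitrary smooth curves, and, under a
vanishing assumption, those of any mild rank $2$ bundle (see Section
\ref{examples}). For $r\ge 4$ we can join bundles without leaving the locally free
locus (see Theorem \ref{main-lf}). For perverse instantons no assumption on lines
is needed: $\M(r,c)$ is always connected (see Theorem \ref{perverse}).

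The same degeneration shows that the singular locus is large. For $r\ge 4$ and
$c\ge 2r$ the main component of the moduli space of locally free instantons meets
the other components along a divisor (see Theorem \ref{divisor}). In particular,
this moduli space is not normal, and the smoothness statement of \cite{JV} does
not hold in these ranks.

We do not prove that the whole of $\M^f(r,c)$ is connected. There are instantons
that are not mild, and we only show that any further connected component would
consist entirely of them. We also prove nothing about connectedness of the locally
free locus itself in ranks $2$ and $3$.

The ingredients are elementary. The fact that the equation of a monad becomes
linear once half of the matrices are fixed was used by Barth \cite{Ba}. Proving
connectedness by linear specializations goes back to Hartshorne \cite{Ha}. In the
perverse case we combine a standard contraction argument (cf.\ \cite[Theorem
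2.12]{AKL}) with Fogarty's argument for punctual Hilbert schemes \cite{Fo}.

\medskip

Section 1 fixes the notation and expresses the restriction of an instanton to a
line in terms of ADHM data. Section 2 deals with perverse instantons. In Section 3
we construct the planar degenerations and prove the main results. In Section 4 we
show that large classes of instantons deform to mild ones, and we give an example
of an instanton which is not mild. In Section 5 we apply these results to
singularities of the moduli spaces.

\section{Preliminaries}

We work over an algebraically closed field $k$, of any characteristic unless
stated otherwise. Throughout, $r$ and $c$ are positive integers.

\subsection{ADHM data and moduli spaces}\label{adhm}

We recall what we need from \cite{FJ} and \cite{HL}. References to \cite{HL}
follow the numbering of the arXiv version.

Let $[x_0,x_1,x_2,x_3]$ be coordinates on $\PP^3$, let $\linf$ be the line
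$x_0=x_1=0$ and let $S$ be the span of $x_0$ and $x_1$. Fix vector spaces $V$ and
$W$ of dimensions $c$ and $r$. An \emph{ADHM datum} is a quadruple
$$B_1,B_2\in\End(V)\otimes S,\qquad i\in\Hom(W,V)\otimes S,\qquad
j\in\Hom(V,W)\otimes S$$
such that
\begin{equation}\label{eq}
[B_1,B_2]+ij=0\quad\hbox{in }\End(V)\otimes\Sym^2S.
\end{equation}
So ADHM data form a scheme cut out by $3c^2$ equations in an affine space of
dimension $4c^2+4rc$. Each datum defines a complex
$$V\otimes\cO(-1)\stackrel{\alpha}{\longrightarrow}(V\oplus V\oplus W)\otimes\cO
\stackrel{\beta}{\longrightarrow}V\otimes\cO(1),$$
where
$$\alpha=\begin{pmatrix}B_1+x_2\\ B_2+x_3\\ j\end{pmatrix},\qquad
\beta=\begin{pmatrix}-B_2-x_3& B_1+x_2& i\end{pmatrix}.$$

A datum is \emph{stable} if no proper subspace of $V$ is invariant under the four
coefficients of $B_1,B_2$ and contains the images of the two coefficients of $i$.
Stable data form a principal $\GL(V)$-bundle over the moduli space $\M(r,c)$ of
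stable framed perverse instantons. This space is projective over the affine
quotient $\M_0(r,c)$ of the scheme of all ADHM data (see \cite[Sections 3 and
4]{HL}).

If $\beta$ is surjective then the datum is stable and the complex is a monad. Such
data define an open subscheme $\M^f(r,c)\subset\M(r,c)$. It is the fine moduli
space of pairs $(E,\Phi)$, where $E$ is an instanton of rank $r$ and charge $c$
and $\Phi:E|_{\linf}\simeq\cO_{\linf}^r$ is a framing. The sheaf $E$ is locally
free if and only if $\alpha$ is injective at every point. We denote the
corresponding open subscheme by $\Mlf(r,c)$.

By \cite[Theorem 8.1]{HL}, the tangent space to $\M^f(r,c)$ at $(E,\Phi)$ is
$\Ext^1(E,I_{\linf}\otimes E)$. If $\Ext^2(E,E)=0$ then the moduli space is smooth
of dimension $4rc$ at this point.

\begin{Remark}\label{translate}
Let $(E_t)_{t\in T}$ be a flat family of instantons over an irreducible variety
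$T$. Consider the triples $(t,g,\Phi)$, where $g\in\GL(4)$ and $\Phi$ is a framing
of $g^*E_t$ along $\linf$. They form a principal $\GL(r)$-bundle over an open
subset of $T\times\GL(4)$ which maps onto $T$. So they form an irreducible variety
with a morphism to $\M^f(r,c)$. Therefore an unframed instanton determines a
connected component of $\M^f(r,c)$, and this component is constant in irreducible
flat families. The same holds for bundles and $\Mlf(r,c)$.
\end{Remark}

\subsection{Restriction to lines}

We fix the point $p=[0,0,0,1]\in\linf$ and the plane $\PP^2=\{x_3=0\}$. For
$x\in\PP^2$ we denote by $L_x$ the line through $p$ and $x$. For an ADHM datum we
set
$$A=B_1+x_2.$$
This is a square matrix of linear forms on $\PP^2$. Its determinant is monic in
$x_2$, so it defines a plane curve.

\begin{Lemma}\label{lines}
Let $E$ be the instanton defined by $(B_1,B_2,i,j)$.
\begin{enumerate}
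\item For every line $L$, the space $H^1(E|_L)$ is the cokernel of the map
$V\oplus V\oplus W\to V\otimes H^0(\cO_L(1))$ induced by $\beta$.
\item $H^1(E|_{L_x})\simeq\coker\big((A(x),i(x)):V\oplus W\to V\big)$.
\item If $E$ is locally free then
$$H^0(E|_{L_x}(-1))\simeq\ker A(x)\quad\hbox{and}\quad
H^1(E^*|_{L_x})^*\simeq\ker A(x)\cap\ker j(x).$$
\end{enumerate}
\end{Lemma}

\begin{proof}
The sheaf $K=\ker\beta$ is locally free, and $E|_L$ is the cokernel of
$V\otimes\cO_L(-1)\to K|_L$. The image of this map has no $H^1$. Hence
$H^1(E|_L)=H^1(K|_L)$, which gives 1.

For $L=L_x$ the map in 1 is $(\beta(p),\beta(x))$. Since $\beta(p)=(-1,0,0)$, we
get 2.

Now let $E$ be locally free. Then
$$H^0(E|_{L_x})=H^0(K|_{L_x})=\{(0,v,w):A(x)v+i(x)w=0\}.$$
The map $\alpha(p)$ is the inclusion of the second summand. So the fibre of $E$ at
$p$ is $W$, and the section $(0,v,w)$ takes the value $w$ there. The sections
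vanishing at $p$ therefore form the space $\ker A(x)$. Finally, we apply the proof
of 1 to the dual monad. It shows that $H^1(E^*|_{L_x})^*$ is the space of pairs
$(v,v')$ with $\alpha(x)v+\alpha(p)v'=0$. This equation says that $A(x)v=0$,
$j(x)v=0$ and $v'=-B_2(x)v$.
\end{proof}

\begin{Definition}
Let $E$ be an instanton and let $q\in\PP^3$.
\begin{enumerate}
\item A line $L$ is \emph{jumping} if $E|_L$ is not trivial, and
\emph{multi-jumping} if $H^1(E|_L)\ne 0$.
\item $E$ is \emph{mild at $q$} if no multi-jumping line passes through $q$.
\item $E$ is \emph{very mild at $q$} if it is locally free and
$h^0(E|_L(-1))\le 1$ for every line $L$ through $q$.
\item $E$ is \emph{mild} (\emph{very mild}) if it is so at some point.
\end{enumerate}
\end{Definition}

For rank $2$ bundles the multi-jumping lines are the jumping lines of order at
least $2$, as in \cite{Han}. The inequality in 3 means that $E|_L$ is $\cO_L^r$ or
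$\cO_L(1)\oplus\cO_L^{r-2}\oplus\cO_L(-1)$. So if $E$ is very mild at $q$ then
$H^1(E|_L)=H^1(E^*|_L)=0$ for all lines $L$ through $q$.

The lines through a point form a projective variety. Hence, by Lemma \ref{lines}
and semicontinuity, conditions 2 and 3 are open conditions on the pair $(E,q)$.

\subsection{Two connectedness theorems}

\begin{Theorem}\label{unipotent}
\emph{(see \cite{Fo} and \cite{Ho})}
If a connected unipotent group acts on a connected projective variety then the set
of fixed points is connected.
\end{Theorem}

\begin{Theorem}\label{grothendieck}
\emph{(Grothendieck \cite[Expos\'e XIII, 2.1]{SGA2})}
Let $R$ be a complete regular local ring of dimension $n$ and let $f_1,\dots,f_m$
lie in its maximal ideal. If $\Spec R/(f_1,\dots,f_m)$ is the union of two proper
closed subsets then their intersection has dimension at least $n-m-1$.
\end{Theorem}

\section{Connectedness of moduli spaces of perverse instantons}

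In this section we treat the space $\M(r,c)$. Here limits always exist, since
$\M(r,c)$ is projective over a cone.

\begin{Theorem}\label{perverse}
The moduli space $\M(r,c)$ is connected for all $r$ and $c$.
\end{Theorem}

\begin{proof}
Multiplication of ADHM data by scalars defines $\Gm$-actions on $\M(r,c)$ and on
$\M_0(r,c)$. The second action contracts $\M_0(r,c)$ to the class of the zero
datum. By properness, every connected component of $\M(r,c)$ meets the fibre $Z$
over this class. So it is enough to show that $Z$ lies in a connected subset of
$\M(r,c)$.

Let $(B_1,B_2,i,j)$ represent a point of $Z$. By the Hilbert--Mumford criterion
some one-parameter subgroup of $\GL(V)$ takes this datum to $0$ in the limit. Let
$V=\bigoplus V(m)$ be its weight decomposition. The coefficients of $B_1$ and $B_2$
strictly increase weights, the coefficients of $i$ take values in
$V_{>0}=\bigoplus_{m>0}V(m)$, and $j$ vanishes on $V_{>0}$. Stability gives
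$V=V_{>0}$. Hence $j=0$, and every product of $c$ coefficients of $B_1,B_2$
vanishes.

Let $R$ be the associative algebra with four generators, corresponding to the
coefficients of $B_1$ and $B_2$, and with the following relations: the three
coefficients of $[B_1,B_2]$, and all words of length $c$. This is a finite
dimensional local algebra. Let $\mathfrak m$ be its maximal ideal. A
$c$-dimensional quotient module of $N=R\otimes W\otimes S^*$ defines a stable ADHM
datum with $j=0$, and we have just seen that all points of $Z$ arise in this way.

Let $Y$ be the reduced subscheme of the Grassmannian of $N$ formed by the
submodules of codimension $c$. The tautological quotient bundle defines a morphism
$Y\to\M(r,c)$ whose image contains $Z$. A subspace of $N$ is a submodule exactly
when it is invariant under the connected unipotent group $1+\mathfrak m$. So $Y$
is connected by Theorem \ref{unipotent}.
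\end{proof}

The limits used in this proof usually leave $\M^f(r,c)$. To stay among sheaves we
contract $\PP^3$ to a plane instead of a line.

\section{Planar degenerations}

From now on we assume that $r\ge 2$.

\subsection{Planar instantons}

Let $\widetilde\cP$ be the set of pairs $(B_1,i)$ for which
\begin{equation}\label{surj}
(A,i):(V\oplus W)\otimes\cO_{\PP^2}\to V\otimes\cO_{\PP^2}(1)
\quad\hbox{is surjective.}
\end{equation}
It is an open subset of an affine space of dimension $2c^2+2rc$.

\begin{Lemma}\label{planar}
\begin{enumerate}
\item The set $\widetilde\cP$ is not empty.
\item If an ADHM datum satisfies (\ref{surj}) then $\beta$ is surjective.
\item If an ADHM datum satisfies
\begin{equation}\label{inj}
\ker A(x)\cap\ker j(x)=0\quad\hbox{for all }x\in\PP^2,
\end{equation}
then $\alpha$ is injective at every point of $\PP^3$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For 1 we can assume that $r=2$. Take the matrix with rows $1,\dots,c$ and columns
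$0,\dots,c+1$ whose $a$-th row has the entries $x_0,x_2,x_1$ in columns
$a-1,a,a+1$, and zeros elsewhere. At each point of $\PP^2$ its transpose is the
matrix of multiplication by the non-zero polynomial $x_0+x_2z+x_1z^2$. So it has
rank $c$ everywhere. Its columns $1,\dots,c$ form a matrix $B_1+x_2$, and the two
remaining columns form $i$.

The matrices $A$, $i$ and $j$ do not involve $x_3$. So 2 and 3 hold at all points
other than $p$. At $p$ they follow from the form of $\alpha(p)$ and $\beta(p)$.
\end{proof}

Every $(B_1,i)\in\widetilde\cP$ gives an ADHM datum $(B_1,0,i,0)$ with surjective
$\beta$. These data define a subvariety
$$\cP(r,c)=\widetilde\cP/\GL(V)\subset\M^f(r,c),$$
which is smooth and irreducible of dimension $c^2+2rc$. We call its points
\emph{planar instantons}. They are the kernels of the surjections
$W\otimes\cO_{\PP^3}\to\coker A$ given by $i$, where $\coker A$ is a sheaf on a
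curve of degree $c$ in the plane $x_3=0$.

\subsection{The retraction}

Let $\U(r,c)\subset\M^f(r,c)$ be the open subscheme of instantons that are mild at
$p$.

\begin{Theorem}\label{retraction}
The variety $\cP(r,c)$ is contained in $\U(r,c)$, and there is a morphism
$$h:\Aff^1\times\U(r,c)\to\U(r,c)$$
such that $h_1$ is the identity, $h_0$ has image $\cP(r,c)$, and every $h_t$ is the
identity on $\cP(r,c)$. In particular, $\U(r,c)$ is connected.
\end{Theorem}

\begin{proof}
By Lemmas \ref{lines} and \ref{planar}, an ADHM datum defines a point of $\U(r,c)$
if and only if it satisfies (\ref{surj}). This condition involves only $(B_1,i)$.
For fixed $(B_1,i)$, equation (\ref{eq}) is linear in $(B_2,j)$. So the formula
$$h_t(B_1,B_2,i,j)=(B_1,\,tB_2,\,i,\,tj)$$
preserves both (\ref{eq}) and (\ref{surj}), for all $t$ including $t=0$. It
commutes with $\GL(V)$, so it descends to a morphism $h$ with the required
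properties.
\end{proof}

\begin{Remark}
Let $E$ be locally free and mild at $p$. By the proof of Lemma \ref{lines}, the
kernel of (\ref{surj}) is the rank $r$ bundle on $\PP^2$ with fibres
$H^0(E|_{L_x})$. So here the direct image of $E$ under the projection from $p$
takes the place of the restriction to a plane in \cite{Do}.
\end{Remark}

\begin{Corollary}
Let $k=\CC$. Then $\U(r,c)$ is homotopy equivalent to the smooth irreducible
variety $\cP(r,c)$. It is simply connected for $r\ge 3$, and
$H^n(\U(r,c),\ZZ)\simeq H^n(B\GL(c),\ZZ)$ for $n\le 2r-4$.
\end{Corollary}

\begin{proof}
For the first assertion we restrict $h$ to $t\in[0,1]$. For a fixed $x\ne[0,0,1]$
the matrix $(A(x),i(x))$ is an arbitrary $c\times(c+r)$ matrix, so it fails to be
surjective in codimension $r+1$. At $[0,0,1]$ it is always surjective. Hence the
complement of $\widetilde\cP$ has codimension at least $r-1$, and $\widetilde\cP$
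is $(2r-4)$-connected. The remaining assertions follow, since $\widetilde\cP$ is a
principal $\GL(c)$-bundle over $\cP(r,c)$.
\end{proof}

\begin{Theorem}\label{main}
For all $r\ge 2$ and all $c$, the mild instantons form a connected open subset of
$\M^f(r,c)$.
\end{Theorem}

\begin{proof}
Mildness at $q$ is an open condition on $(E,q)$, so this subset is open. Let $E$
be mild. All translates $g^*E$ are mild, and $g^*E$ is mild at $p$ if and only if
$E$ is mild at $g(p)$. The last condition holds for general $g$. By Remark
\ref{translate} the framed translates of $E$ form an irreducible set. This set
meets $\U(r,c)$, which is connected by Theorem \ref{retraction}.
\end{proof}

We call the connected component of $\M^f(r,c)$ which contains the mild instantons
the \emph{principal connected component}.

\medskip

Let $\cL(c)$ be the moduli space of unframed rank $2$ instanton sheaves of charge
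$c$ studied in \cite{JMaT}. Its points are the torsion free rank $2$ sheaves that
are cohomologies of linear monads. They are all Gieseker stable by \cite[Section
2]{JMaT}.

\begin{Corollary}
Let $k=\CC$. For every $c$, the sheaves whose multi-jumping lines do not cover
$\PP^3$ form a connected open subset of $\cL(c)$.
\end{Corollary}

\begin{proof}
By the Grauert--M\"ulich theorem every sheaf in $\cL(c)$ is trivial on a general
line. So our subset is the image of the morphism $(g,E,\Phi)\mapsto g^*E$, defined
on the product of $\GL(4)$ and the mild locus of $\M^f(2,c)$.
\end{proof}

\subsection{Locally free instantons}

Planar instantons are not locally free. For $r\ge 4$ we can obtain a locally free
limit by letting $t$ act also on $W$. We set $a=\lfloor r/2\rfloor$ and $b=r-a$, so
that $a,b\ge 2$.

Let $Y$ be the set of quadruples $(W_2,B_1,i,j)$ with the following properties:
$W_2\subset W$ is a subspace of dimension $b$, $i$ vanishes on $W_2$, $j$ takes
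values in $W_2\otimes S$, and (\ref{surj}) and (\ref{inj}) hold. Then $ij=0$. By
Lemma \ref{planar}, the datum $(B_1,0,i,j)$ defines a point of $\Mlf(r,c)$. Let
$\cP'(r,c)$ be the set of these points.

\begin{Lemma}\label{planar-lf}
Let $r\ge 4$. Then $\cP'(r,c)$ is non-empty and irreducible. If $c\ge r$ then it
has dimension $c^2+2rc+\lfloor r^2/4\rfloor$.
\end{Lemma}

\begin{proof}
The set $Y$ is open in a vector bundle of rank $2c^2+2ac+2bc$ over a Grassmannian
of dimension $ab=\lfloor r^2/4\rfloor$. Since $a\ge 2$, Lemma \ref{planar} shows
that (\ref{surj}) holds at a general point of this bundle. Since $b\ge 2$, the
transposed statement shows the same for (\ref{inj}). So $Y$ is non-empty and
irreducible.

If $c\ge r$ then at a general point of $Y$ the space $W_2$ is the kernel of
$i:W\to V\otimes S$. So the map from $Y$ to ADHM data is generically injective. Its
image is $\GL(V)$-invariant, and passing to the quotient lowers the dimension by
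$c^2$.
\end{proof}

\begin{Proposition}\label{path}
Let $r\ge 4$ and let $(E,\Phi)\in\Mlf(r,c)$ be very mild at $p$. Then there is a
morphism $\Aff^1\to\Mlf(r,c)$ which sends $1$ to $(E,\Phi)$ and $0$ to a point of
$\cP'(r,c)$.
\end{Proposition}

\begin{proof}
Let $(B_1,B_2,i,j)$ represent $(E,\Phi)$ and let $\Gamma\subset\PP^2$ be the curve
$\det A=0$. By Lemma \ref{lines}, conditions (\ref{surj}) and (\ref{inj}) hold and
$A(x)$ has corank one at every $x\in\Gamma$. So for $x\in\Gamma$ we have a
hyperplane and a line in $W$:
$$H_x=\ker\big(W\stackrel{i(x)}{\longrightarrow}\coker A(x)\big),\qquad
\ell_x=j(x)(\ker A(x)).$$

Consider subspaces $W_1\subset W$ of dimension $a$. For a fixed $x$, the condition
$W_1\subset H_x$ has codimension $a\ge 2$ and the condition $\ell_x\subset W_1$ has
codimension $b\ge 2$. Since $\Gamma$ is a curve, a general $W_1$ satisfies neither
condition at any point of $\Gamma$. Fix such a $W_1$ and a complement $W_2$. Write
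$i=(i_1,i_2)$ and $j=(j_1,j_2)$ with respect to $W=W_1\oplus W_2$. By the choice of
$W_1$, the pair $(A,i_1)$ satisfies (\ref{surj}) and the pair $(A,j_2)$ satisfies
(\ref{inj}).

For $t\in\Aff^1$ take the quadruple
$$\big(B_1,\ tB_2,\ (i_1,\,ti_2),\ (tj_1,\,j_2)\big).$$
The left hand side of (\ref{eq}) becomes $t([B_1,B_2]+i_1j_1+i_2j_2)=0$. Conditions
(\ref{surj}) and (\ref{inj}) hold for all $t$, because $B_1$, $i_1$ and $j_2$ do not
change. So by Lemma \ref{planar} we get a morphism $\Aff^1\to\Mlf(r,c)$, and its
value at $t=0$ lies in $\cP'(r,c)$.
\end{proof}

\begin{Theorem}\label{main-lf}
For all $r\ge 4$ and all $c$, the very mild instantons lie in a single connected
component of $\Mlf(r,c)$.
\end{Theorem}

\begin{proof}
A general translate of a very mild instanton is very mild at $p$. By Remark
\ref{translate} and Proposition \ref{path}, all very mild instantons lie in the
connected component that contains the irreducible set $\cP'(r,c)$.
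\end{proof}

\section{Examples of mild and non-mild instantons}\label{examples}

In this section we give sufficient conditions for an instanton to lie in the
connected components of Theorems \ref{main} and \ref{main-lf}.

\subsection{Strongly unobstructed bundles}

\begin{Definition}
A locally free instanton $E$ is \emph{strongly unobstructed} if
$\Ext^2(E,E(-1))=0$. An irreducible component of $\M^f(r,c)$ or of $\Mlf(r,c)$ is
\emph{strongly unobstructed} if it contains such a bundle.
\end{Definition}

\begin{Proposition}\label{general}
Let $X$ be a strongly unobstructed component. Then $\dim X=4rc$, and a general
point of $X$ is a smooth point of the moduli space and is very mild at $p$.
\end{Proposition}

\begin{proof}
Let $X^\circ\subset X$ be the open subset of strongly unobstructed bundles and let
$E\in X^\circ$. Since $E$ is trivial on a general line, we have
$H^0(\cEnd E(-2))=0$. By Serre duality $H^3(\cEnd E(-2))=0$. For any line $L$ the
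sequence
$$0\to\cO(-2)\to\cO(-1)^2\to I_L\to 0$$
now gives $H^2(I_L\otimes\cEnd E)=0$. It follows that $H^2(\cEnd E)=0$, so the
moduli space is smooth of dimension $4rc$ along $X^\circ$. It also follows that the
second map in
$$H^1(I_{\linf}\otimes\cEnd E)\to H^1(\cEnd E)\to H^1(\cEnd E|_L)$$
is surjective. The first map is surjective because $E$ is trivial on $\linf$.

Therefore restriction to $L$ is a smooth morphism from $X^\circ$ to the stack of
bundles of rank $r$ and degree $0$ on $L$. In this stack the bundle
$G=\bigoplus\cO_L(e_m)$ has codimension
$$h^1(\cEnd G)=\sum_{m,n}\max(0,e_m-e_n-1).$$
Suppose that some $e_m\ge 2$. The negative $e_n$ then add up to at most $-2$, so
the codimension is at least $\sum_{e_n<0}(1-e_n)\ge 3$. The case when some
$e_m\le -2$ is dual. Otherwise $G=\cO_L(1)^s\oplus\cO_L^{r-2s}\oplus\cO_L(-1)^s$ and
the codimension is $s^2$.

So for each line $L$ the condition $h^0(E|_L(-1))\ge 2$ has codimension at least
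$3$ in $X^\circ$. The lines through $p$ form a plane. Hence a general
$E\in X^\circ$ satisfies this condition on none of them.
\end{proof}

Together with Theorems \ref{main} and \ref{main-lf} this gives the following
corollary.

\begin{Corollary}
All strongly unobstructed components of $\M^f(r,c)$ lie in the principal connected
component. For $r\ge 4$, all strongly unobstructed components of $\Mlf(r,c)$ lie in
one connected component of $\Mlf(r,c)$.
\end{Corollary}

\begin{Example}\label{thooft}
Let $C$ be a union of $c+1$ disjoint lines and let
$$0\to\cO(-1)\to E\to I_C(1)\to 0$$
be a corresponding 't Hooft bundle. The restriction $E|_C\simeq N_C(-1)$ is
trivial, and the monad gives $H^2(E(m))=0$ for $m\ge -2$. Hence
$H^2(E\otimes I_C)=0$. Tensoring the above sequence by $E(-1)$ we get
$H^2(E\otimes E(-1))=0$. So $E\oplus\cO^{r-2}$ is strongly unobstructed. We call
the irreducible component containing these bundles the \emph{main component}.
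\end{Example}

\begin{Example}
In characteristic $2$ every locally free instanton $E$ of rank $2$ is strongly
unobstructed. This follows from the argument by which Rao \cite{Ra} proved that
$\Ext^2(E,E)=0$. Namely, $\cEnd E$ has a filtration with factors $\cO$, $F^*E$ and
$\cO$, where $F$ is the Frobenius morphism. Since
$F_*\cO(-1)\simeq\cO(-1)^4\oplus\cO(-2)^4$, we have
$$H^2((F^*E)(-1))\simeq H^2(E(-1))^4\oplus H^2(E(-2))^4=0.$$
So in this characteristic the principal connected component contains the whole of
$\Mlf(2,c)$.
\end{Example}

\subsection{Elementary transformations along smooth curves}

In this subsection $k$ has characteristic zero. Smooth curves need not be
connected.

\begin{Proposition}\label{curves}
Let $F$ be a mild locally free instanton of rank $r$, or the trivial bundle
$\cO^r$. Let $Q$ be a line bundle on a smooth curve $C\subset\PP^3$ such that
$H^0(Q(-2))=H^1(Q(-2))=0$, and let $E$ be the kernel of a surjection $F\to Q$.
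Assume that
\begin{enumerate}
\item $H^1(F^*\otimes Q)=0$,
\item $F^*\otimes Q$ is generated by global sections at the generic points of $C$.
\end{enumerate}
Then $E$ is an instanton which deforms to a mild instanton. In particular, it lies
in the principal connected component.

If $F$ is trivial then both assumptions hold automatically. If $r=2$ then the
second one does.
\end{Proposition}

\begin{proof}
The sheaf $E(-2)$ has no cohomology and $E$ is trivial on a general line, so $E$ is
an instanton (see \cite[Section 1]{HL}). Let $C_1,\dots,C_n$ be the components of
$C$ and let $d_a=\deg C_a$. Then
$$\chi(Q|_{C_a})=2d_a\quad\hbox{and}\quad\chi(F^*\otimes Q|_{C_a})=2rd_a.$$
If $F$ is trivial, the assumptions follow from this and from $H^1(Q)=0$. If $r=2$
and the second assumption fails on $C_a$, then all sections of
$F^*\otimes Q|_{C_a}$ lie in a line subbundle. One of them vanishes nowhere, so
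this subbundle is trivial. This contradicts $h^0\ge 4d_a$.

Consider the pairs $(g,\psi)$, where $g\in\GL(4)$ is such that $g^*F$ satisfies
both assumptions, and $\psi:g^*F\to Q$ is surjective. They form an open subset of a
vector bundle over an open subset of $\GL(4)$. The kernels form an irreducible flat
family of instantons containing $E$. So it is enough to find one mild member.

Let $\Sigma$ be the closed set of points $x$ such that every line through $x$ is
jumping for $F$. It is disjoint from any non-jumping line, so $\dim\Sigma\le 1$.
After replacing $F$ by a general translate, we can assume that
$\Sigma\cap C=\emptyset$, and that for all $a,b$ the bundle $F$ is trivial on the
line through a general pair of points in $C_a\times C_b$.

Set $H=H^0(F^*\otimes Q)$. Call a point $x\in C$ \emph{good} if the evaluation map
$H\to F^*_x\otimes Q_x$ to the fibre is surjective. All but finitely many points
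are good. Call a pair of distinct points $x,y\in C$ \emph{good} if $F$ is trivial
on the line $L$ joining them and some $\psi\in H$ induces a surjection
$H^0(F|_L)\to Q_x\oplus Q_y$. This is an open condition.

We claim that a general pair in $C_a\times C_b$ is good. Take a general $x\in C_a$.
The sections vanishing at $x$ have codimension $r<2rd_b$ in $H$. So one of them,
say $\psi'$, does not vanish at a general $y\in C_b$. We regard values of sections
at $x$ and at $y$ as linear forms on $H^0(F|_L)$. Since $x$ is good, there is
$\psi''\in H$ such that $\psi''(x)$ and $\psi'(y)$ are linearly independent. Then
$\psi''+t\psi'$ has the required property for general $t$. This proves the claim.

Now take a general point $q\in\PP^3$. It has the following properties.
\begin{itemize}
\item $F$ is mild at $q$.
\item No line through $q$ is tangent to $C$ or meets $C$ in three points, and only
finitely many meet $C$ in two points. This is the classical fact that a general
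plane projection of $C$ has only nodes.
\item All these pairs of points are good. Indeed, the lines joining the other pairs
sweep out a set of dimension at most $2$.
\item Only finitely many jumping lines of $F$ through $q$ meet $C$, and they meet
it in good points. Indeed, since $\Sigma\cap C=\emptyset$, we can require that the
lines joining $q$ to a given finite subset of $C$ are not jumping. We take a subset
which meets each $C_a$ and contains all points that are not good.
\end{itemize}
Let $\psi\in H$ be general, so in particular surjective. We claim that the map
$H^0(F|_L)\to H^0(Q\otimes\cO_L)$ is surjective for every line $L$ through $q$. This
is clear if $L$ misses $C$, or if $L$ is not jumping and meets $C$ in one point.
Only finitely many lines remain, and for each of them surjectivity is an open
condition on $\psi$. For a line through a good pair this condition is non-empty by
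definition. For a jumping line meeting $C$ in one good point $x$ it is non-empty
because $H^0(F|_L)\to F_x$ is not zero.

Let $E'=\ker\psi$ and let $K$ be the kernel of $F|_L\to Q\otimes\cO_L$. By the claim
and the vanishing of $H^1(F|_L)$ we have $H^1(K)=0$. The sheaf $E'|_L$ maps onto $K$
with a kernel of finite length. So $H^1(E'|_L)=0$, and $E'$ is mild at $q$.
\end{proof}

Note that nothing is assumed about the genus or the normal bundle of $C$. So the
proposition applies to every component of the Hilbert scheme of smooth curves.

\begin{Corollary}\label{quasi-trivial}
Let $E\subset\cO^r$ be an instanton such that $Q=\cO^r/E$ is a vector bundle on a
smooth curve. Then $E$ lies in the principal connected component.
\end{Corollary}

\begin{proof}
The sheaf $Q(-2)$ has no cohomology. Let $\rho$ be the rank of $Q$ on a component
$C_a$ of the curve. Then $\rho<r$, since $H^1(\cO_{C_a}(-2))\ne 0$. Choose a line
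bundle $Q_a$ on $C_a$ such that $Q_a(-2)$ has no cohomology. It is globally
generated by Castelnuovo--Mumford regularity. So $r$ general sections generate
$Q_a^{\oplus\rho}$.

The stack of bundles of fixed rank and degree on $C_a$ is irreducible. Over its
open part formed by the bundles $G$ for which $G(-2)$ has no cohomology, the
surjections $\cO^r\to G$ form an open subset of a vector bundle. So by Remark
\ref{translate} we can replace each $Q|_{C_a}$ by $Q_a^{\oplus\rho}$.

Now move the line bundle summands by independent general elements of $\GL(4)$. The
dimension of the space of sections does not change, so the surjection deforms as
well. The resulting quotient is a line bundle on a smooth curve, and Proposition
\ref{curves} applies.
\end{proof}

\begin{Example}
Let $r\ge 3$ and let $L_1,L_2$ be disjoint lines. The kernel $E$ of a general map
$$\cO^r\to\cO_{L_1}(1)^{r-1}\oplus\cO_{L_2}(1)^{r-1}$$
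is an instanton of charge $2r-2$. For a line $L$ meeting both $L_1$ and $L_2$ we
have $h^1(E|_L)\ge 2(r-1)-r>0$. Such lines cover $\PP^3$, so $E$ is not mild. By
Corollary \ref{quasi-trivial} it still lies in the principal connected component.
We do not know whether every instanton does.
\end{Example}

\section{Singularities in codimension one}

For large charge the planar loci have dimension greater than $4rc$. Since they meet
the main component, this forces singularities along a divisor in that component.

\begin{Theorem}\label{divisor}
Let $M$ be one of the following schemes:
\begin{enumerate}
\item $\M^f(r,c)$, where $r\ge 2$ and $c>2r$,
\item $\Mlf(r,c)$, where $c\ge r\ge 4$ and $c^2+\lfloor r^2/4\rfloor>2rc$ (for
example, $r\ge 4$ and $c\ge 2r$).
\end{enumerate}
Let $X$ be a strongly unobstructed component of $M$, for example the main
component, and let $X'$ be the union of the other components. Then $\dim X=4rc$ and
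$\dim(X\cap X')=4rc-1$. In particular, $M$ is not normal, and $X$ contains a divisor
of instantons $E$ with $\Ext^2(E,E)\ne 0$.
\end{Theorem}

\begin{proof}
Let $P$ denote $\cP(r,c)$ in the first case and $\cP'(r,c)$ in the second. This is
an irreducible set, and by our assumptions and Lemma \ref{planar-lf} we have
$\dim P>4rc$. By Proposition \ref{general} we have $\dim X=4rc$. So $P\subset X'$.

By the same proposition, a general point of $X$ is very mild at $p$ and lies on no
other component. Theorem \ref{retraction} or Proposition \ref{path} gives a
morphism $\Aff^1\to M$ which sends $1$ to this point and $0$ to a point $z\in P$.
Its image is irreducible, so it is contained in $X$. Therefore $z\in X\cap X'$.

Choose an ADHM datum over $z$. The completed local ring of the scheme of ADHM data
at this point is the quotient of a regular local ring of dimension $4c^2+4rc$ by
$3c^2$ elements. Its spectrum is the union of the preimages of $X$ and $X'$. Both
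preimages are proper closed subsets, because $X$ and $X'$ pass through $z$ and have
no common component. By Theorem \ref{grothendieck} their intersection has dimension
at least $c^2+4rc-1$. Passing to the quotient by $\GL(V)$ we get
$\dim(X\cap X')\ge 4rc-1$. Equality holds since $X\not\subset X'$.

The points of $X\cap X'$ are non-normal points of $M$. By Subsection \ref{adhm} the
corresponding instantons have $\Ext^2(E,E)\ne 0$.
\end{proof}

The next proposition shows that the position of the planar locus does change near
$c=2r$.

\begin{Proposition}
If $c\le 2r-2$ then a general planar instanton is a smooth point of $\M^f(r,c)$. The
irreducible component containing $\cP(r,c)$ is then rational of dimension $4rc$.
\end{Proposition}

\begin{proof}
We first show that for general $(B_1,i)$ the linear map
$$\Psi:(B_2,j)\mapsto[B_1,B_2]+ij\in\End(V)\otimes\Sym^2S$$
is surjective. Take $B_1$ diagonal with general entries $b_1,\dots,b_c\in S$, and
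take $i$ general. Let $i_m$ be the rows of $i$ and let $j_n$ be the columns of $j$.
The entry $(m,n)$ of $\Psi(B_2,j)$ is $(b_m-b_n)(B_2)_{mn}+i_mj_n$. For $m\ne n$ let
$z_{mn}\in\PP^1$ be the zero of $b_m-b_n$. We need to check that for each $n$ the map
$$W\otimes S\to\Sym^2S\oplus k^{c-1},\qquad
j_n\mapsto\big(i_nj_n,\ ((i_mj_n)(z_{mn}))_{m\ne n}\big)$$
is surjective. Its first component is surjective, with a kernel of dimension
$2r-3\ge c-1$. Each of the other components evaluates $j_n$ at a general point and
applies a general linear form on $W$. Such a functional does not vanish on a given
non-zero subspace of $W\otimes S$. So these $c-1$ functionals are independent on the
kernel, as required.

Thus over a non-empty open subset of $\cP(r,c)$ the morphism
$h_0:\U(r,c)\to\cP(r,c)$ is a vector bundle of rank $2rc-c^2$. Its total space is a
smooth open subset of $\M^f(r,c)$ of dimension $4rc$.

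It remains to see that $\cP(r,c)$ is rational. Let $B$ be the coefficient of $x_0$
in $B_1$, and let $v$ be the first column of the coefficient of $x_0$ in $i$. For a
general point the vectors $v,Bv,\dots,B^{c-1}v$ form a basis of $V$. Requiring this
to be a fixed basis identifies an open subset of $\cP(r,c)$ with an open subset of
an affine space.
\end{proof}

\end{document}
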